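\documentclass[a4paper, fontsize=12pt, titlepage=false, toc=bib]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ko}{\mathcal O}
\newcommand{\kz}{\mathcal Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\na}{\mathsf a}
\newcommand{\nb}{\mathsf b}
\newcommand{\hh}{\mathsf h}

\title{The degree of the period map for surfaces with $K_X^2=1$ and $\chi(\ko_X)=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the period map for surfaces of general type with $K_X^2=1$ and $\chi(\ko_X)=2$ has degree $45\,745\,855\,920$. The proof counts $3$-Selmer classes on the quadratic twists of an elliptic K3 surface.
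\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this article we determine by how much the generic Torelli theorem fails for surfaces of general type with $K_X^2=1$ and $\chi(\ko_X)=2$. These are the surfaces whose Gorenstein degenerations were studied by Franciosi, Pardini and Rollenske \cite{FPR17} and by Do and Rollenske \cite{DR21}.

The interest in them goes back to Kynev's counterexample to the infinitesimal Torelli theorem \cite{Kyn77}, after which they were described by Catanese \cite{Cat79} and Todorov \cite{Tod80}. The lattice $K_X^\perp\subset H^2(X,\IZ)$ is the even unimodular lattice $\Lambda$ of signature $(2,18)$. Let $\mathcal F$ be the variety of isomorphism classes of polarised Hodge structures of type $(1,18,1)$ on $\Lambda$. Then the period map
\[ \wp\colon \mathfrak M_{1,2}\to\mathcal F\]
is a generically finite map between irreducible varieties of dimension $18$. Catanese proved that its degree is at least two \cite{Cat80}. As far as we know this bound has not been improved, compare \cite{DLM26}.

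\begin{thm}\label{thm: main}
The period map $\wp$ has degree $45\,745\,855\,920$.
\end{thm}

We first attach to $X$ an elliptic K3 surface $Y$ with the same periods. The surfaces with given $Y$ then correspond to certain $3$-Selmer classes on quadratic twists of $Y$. Such classes are parametrised by a compact surface $S$, and the fibre of $\wp$ is part of a finite degeneracy locus $\kz\subset S$. We compute the length of $\kz$ by Porteous' formula and then find all its other points together with their multiplicities. The outcome is shown in Table \ref{tab: cases}.

The closest earlier result is due to Alexeev and Zhang \cite{AZ26}. Following work of Engel, Greer and Ward \cite{EGW23}, they show that the period map for elliptic surfaces with a section and $p_g=q=1$ has degree $121576$; these surfaces form the stratum of Type B in \cite{DR21}. Our construction of $Y$ has the same pattern as theirs (a Jacobian fibration, a quadratic twist, and a monodromy argument for integrality), with the trigonal construction \cite{Rec74} in place of a dihedral cover. The counts are different: theirs takes place on a curve and uses Borcherds' modularity theorem. The description of Selmer classes by plane cubics and their organisation in a parameter space are taken from \cite{dJ02, Lan21}.

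\begin{table}[ht]
\caption{The points of $\kz$, counted with orbifold weights}\label{tab: cases}
\centering\small
\begin{tabular}{ccrcc}
\toprule
case & description & number & multiplicity & reference\\
\midrule
$(C)$ & splitting $(0,-2,-2)$ & $\deg\wp$ & $1$ & Section \ref{sect: C}\\
$(R_1)$ & splitting $(0,-1,-3)$ & $5\,854\,768\,128$ & $1$ & Section \ref{sect: C}\\
$(R_2)$ & splitting $(1,-1,-4)$ & $12\,595\,176$ & $15$ & Section \ref{sect: R}\\
$(R_3)$ & splitting $(1,-2,-3)$ & $394\,656$ & $20$ & Section \ref{sect: R}\\
$(B_1)$ & boundary, not locally free & $4\,648\,967\,136$ & $7$ & Section \ref{sect: B1}\\
$(B_2)$ & boundary, two nodal fibres & $138$ & $63$ & Section \ref{sect: B2}\\
$(B_3)$ & boundary, one nodal fibre & $24$ & $52$ & Section \ref{sect: B3}\\
\midrule
& length of $\kz$ & $84\,340\,224\,702$ & & Section \ref{sect: chern}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preparations}
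In this section we turn Theorem \ref{thm: main} into an enumerative problem on a fixed K3 surface. We work over $\IC$.

\subsection{Surfaces with $K_X^2=1$ and $\chi(\ko_X)=2$}

\begin{thm}[\cite{Cat79, Cat80}]\label{thm: catanese}
A minimal surface of general type with $K^2=1$ and $\chi=2$ is simply connected. Its canonical model $X\subset\IP(1,2,2,3,3)$ is defined by
\[ f_1=z_1^2+2x_0a_1z_2-b_1,\qquad f_2=z_2^2+2x_0a_2z_1-b_2,\]
where the $a_i$ are linear and the $b_i$ are cubic in $y_0=x_0^2,y_1,y_2$. Every isomorphism of such surfaces rescales $x_0$, is linear in the $y_i$, and rescales and possibly exchanges $z_1,z_2$. The moduli space $\mathfrak M_{1,2}$ is irreducible of dimension $18$ and $\wp$ is generically finite.
\end{thm}

Completing squares gives $f_1+tf_2=(z_1+tx_0a_2)^2+t(z_2+x_0a_1/t)^2-F_X/t$ with
\begin{equation}\label{eq: FX}
F_X=y_0a_1^2+tb_1+t^2b_2+t^3y_0a_2^2 .
\end{equation}
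By the theorem, two general surfaces are isomorphic if and only if their forms $F_X$ agree up to $\mathrm{GL}_3$ and an automorphism of $\IP^1$ preserving $\{0,\infty\}$.

\subsection{Cubic models}\label{sect: models}

We normalise the two invariants of a ternary cubic so that $y^2z-x^3-Axz^2-Bz^3$ has invariants $(A,B)$. Let $W$ be a Weierstrass fibration given by sections $A,B$ of $\lambda^4,\lambda^6$. A \emph{model} of $W$ is a vector bundle $E$ of rank three, taken up to twist, with a section $F$ of $S^3E\otimes\det E^{-1}\otimes\lambda$ whose invariants are $(A,B)$. It is \emph{regular} if all its fibres are integral curves.

A regular model is locally isomorphic to the Weierstrass model, whose automorphisms are the translations by the group $W[3]$ of smooth $3$-torsion points (see \cite{ARVT05, dJ02}). Hence regular models are classified by $H^1(W[3])$, and $-F$ has the opposite class. In particular, an extension of a model across a divisor with generically smooth fibres is unique. Over a simple zero of the discriminant every model is regular with smooth total space.

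Over $\IP^1$ let $E_\xi$ be the bundle of the class $\xi$ and put
\[\nu(\xi)=\deg E_\xi-\deg E_0\in\IF_3,\qquad \deg E_0=-5\deg\lambda .\]
This is the connecting map of the Heisenberg extension of $W[3]$. It is therefore a quadratic form whose bilinear form is, up to sign, the cup product \cite{PR11}. If all singular fibres are of type $I_1$ or $I_0^*$, then $H^1(\IP^1,W[3])=T/3T$, where $T$ is the orthogonal complement of the section and the fibre components in the cohomology of the minimal resolution.

\begin{lem}\label{lem: forms}
If $W$ has $24$ fibres of type $I_1$ and either no other singular fibres or two of type $I_0^*$, then $\nu$ is a split form of dimension $20$, respectively $24$.
\end{lem}
\begin{proof}
The lattice $T$ has signature $(2,18)$ and determinant $1$, respectively signature $(4,20)$ and determinant $16$.
\end{proof}
A split form on $\IF_3^{2m}$ takes each non-zero value $3^{2m-1}-3^{m-1}$ times. A non-degenerate form has $3^{2m-1}\pm2\cdot3^{m-1}$ zeros, with the plus sign in the split case.

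\subsection{The associated K3 surface}

The substitution $a_1\mapsto\sqrt t\,a_1$ makes $F_X$ divisible by $t$, and similarly at $\infty$. So the invariants of $F_X$ are $(t^2g_2,t^3g_3)$ with $g_2,g_3$ of degree $8$ and $12$. Let
\[ Y\colon\ y^2=x^3+g_2x+g_3 .\]
For general $X$ this is a K3 surface with at most rational double points, because this already holds for $a_1=a_2=0$ and general $b_i$. Let $\Lambda_Y\cong\Lambda$ be the complement of section and fibre in the cohomology of its minimal resolution.

\begin{prop}\label{prop: K3}
For general $X$ there is a Hodge isometry $\Lambda_Y\cong K_X^\perp$. Hence $\deg\wp$ is the degree of the map $X\mapsto Y$.
\end{prop}
\begin{proof}
A general fibre $\{p_1,\dots,p_4\}$ of the bicanonical map is the base locus of the pencil of conics $f_1+tf_2$. The line $p_ip_j$ is a component of a singular member, so it determines a root $t$ of $F_X$ and a square root of $-t$. The covariants of a ternary cubic map $\{F_X=0\}$ to its Jacobian fibration, which the square root identifies with $Y$. We obtain a dominant rational map from the surface of pairs $\{p_i,p_j\}$ to $Y$, under which complementary pairs have opposite images. The pullbacks $\omega_{ij}$ of the $2$-form on $Y$ thus satisfy $\omega_{12}=-\omega_{34}$ and so on. The trace $\omega_i=\sum_j\omega_{ij}$ on $X$ is non-zero, since $\omega_1+\omega_2=2\omega_{12}$.

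This correspondence exists in families. Over an open set of the parameter space it gives a non-zero morphism of variations of Hodge structure $\phi\colon\Lambda_Y\otimes\IQ\to K_X^\perp\otimes\IQ$. Since $\wp$ is dominant, the very general target is irreducible and has only scalar endomorphisms. So $\phi$ is an isomorphism which multiplies the form by a positive number.

The complement of the canonical curve in $X$ is the Milnor fibre of the cone over this curve. Its homology is generated by vanishing cycles, which are obtained by adding affine linear functions to $f_1,f_2$ \cite[Ch.~7]{Loo84}, and it surjects onto $K_X^\perp$. Thus $K_X^\perp$ is generated by vectors $\delta$ with $\delta^2=-2$ whose reflections are monodromy operators. These reflections preserve $\phi(\Lambda_Y)$. As $\Lambda_Y$ is even and unimodular, each $\phi^{-1}(\delta)$ is a multiple of a vector of square $-2$ in $\Lambda_Y$, and up to sign the factor does not depend on $\delta$. After rescaling, $\phi^{-1}$ is an isometric embedding of $K_X^\perp$ into $\Lambda_Y$, hence an isomorphism. The last claim follows from the Torelli theorem for K3 surfaces.
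\end{proof}

\subsection{The counting problem}

From now on $Y$ is a fixed very general Weierstrass K3 surface. It has nodal fibres over $t_1,\dots,t_{24}$ and trivial Mordell--Weil group. For a binary quadratic form $q$ let $Y_q$ be the twist with coefficients $(q^2g_2,q^3g_3)$. In the plane $B=|\ko_{\IP^1}(2)|$ let $\Delta$ be the conic of squares, let $L_i=\{q(t_i)=0\}$, a tangent line of $\Delta$, and put $B^\circ=B\setminus(\Delta\cup\bigcup L_i)$.

We write a model of $Y_q$ of degree $-4$ as $E=\bigoplus\ko(d_k)y_k$ with $d_0\geq d_1\geq d_2$. Then
\begin{equation}\label{eq: degrees}
\text{the coefficient of $y_jy_ky_l$ in $F$ has degree } d_j+d_k+d_l+7 .
\end{equation}
A \emph{unode} is a singular point of the surface $\{F=0\}$ at which the quadratic part of the equation has rank at most one. A regular model has one over each root of $q$.

\begin{prop}\label{prop: count}
Consider models of $Y_q$, with $q$ not a square, that have splitting $(0,-2,-2)$ and a unode outside $\{y_0=0\}$ over each root of $q$. All of them are regular with $q\in B^\circ$, and the number of such pairs $(q,\pm F)$ is $\deg\wp$.
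\end{prop}
\begin{proof}
Put the roots at $0,\infty$ and move both unodes to $(1:0:0)$ by an automorphism of $E$. The condition then says exactly that $t^{-2}F(y_0,ty_1,ty_2)$ has the shape \eqref{eq: FX}. These forms make up an irreducible family, so the ones over $Y$ are general. For a general one, $q\in B^\circ$ and the fibres of $F$ over $0,\infty$ are cuspidal. Finally, no non-trivial automorphism of $\IP^1$ preserves $Y$, and the only scalars preserving the invariants are $\pm1$.
\end{proof}

\section{The surface of Selmer classes}

Put $\na=3^{19}/2$ and $\nb=3^9/2$. By Lemma \ref{lem: forms} the pairs $(q,\pm\xi)$ with $q\in B^\circ$ and $\nu(\xi)=2$ form an \'etale cover $S^\circ\to B^\circ$ of degree $81\na-9\nb$. We normalise the corresponding bundles to have degree $-4$. Let $S$ be the normalisation of $B$ in $S^\circ$. We now extend the universal model to $S\times\IP^1$.

\subsection{Local models}

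Near a point of $B\setminus B^\circ$, the singular fibres of $Y_q$ collide only inside one or two small discs $D\subset\IP^1$. Outside these discs $Y_q[3]$ is topologically constant and the model extends. So it suffices to extend the restriction of $\xi$ to $D$, which we call the \emph{local class}. A zero local class is extended by the Weierstrass model.

The invariants of
\[ \Theta=\mu X_1X_2X_3+\theta_1X_1^3+\theta_2X_2^3+\theta_3X_3^3\]
depend only on $\mu$ and $\tau=\theta_1\theta_2\theta_3$. On $D$ we may assume that they are $(g_2,g_3)$, for suitable functions $\mu,\tau$ with $\mu^3+27\tau\neq0$. If $t_i\in D$, we take $\mu=1$, and $\tau$ is a coordinate centred at $t_i$. Suppose that $\mu=1$ and that $s=\sqrt q\mapsto-s$ exchanges the indices $2$ and $3$. Then near $s=0$, where $\theta_2\ne 0$, the regular model of $Y_q$ has the basis
\begin{equation}\label{eq: lattice}
\ell_1=X_1-(2\theta_2+\theta_3)X_2-(\theta_2+2\theta_3)X_3,\quad s^2(X_2+X_3),\quad s^3(X_2-X_3),
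\end{equation}
because $\ell_1$ agrees to first order in $s$ with the tangent at the invariant flex.

Let $Q,C$ be binary forms in $z_1,z_2$ of degree $2$ and $3$ such that $C$ has Hessian $36nQ$, and let $q$ be the discriminant of $Q$. Then $C$ is a combination of the cubes of the factors of $Q$. Comparison with $\Theta$ shows that
\[ F_0=\mu XQ+\theta qX^3+C\]
is a model of $Y_q$ if $n\theta=\tau$. Along $q=0$ it has the shape $\ell a^2$. We pass to the subsheaf $E$ of linear forms that are proportional to $\ell$ modulo $q$.

\begin{description}
\item[The standard model.] Take $Q=\alpha z_1^2+\beta z_1z_2-n\alpha^2z_2^2$ and $C=z_1^3+3n\alpha z_1z_2^2+n\beta z_2^3$, so that $q=\beta^2+4n\alpha^3$. Then $E$ has the basis
\[x=\mu\alpha^2X+\alpha z_1-\beta z_2,\quad y=\mu\alpha\beta X+\beta z_1+4n\alpha^2z_2,\quad z=qX,\]
in which $F=q^2F_0$ equals
\begin{multline*}
\theta z^3+\mu^2\alpha xz^2-\mu z(8n\alpha^2x^2+\beta xy+\alpha y^2)\\
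+\beta y^3+3n\alpha^2xy^2+6n\alpha\beta x^2y+n(16n\alpha^3-\beta^2)x^3 .
\end{multline*}
This cubic is reducible exactly on
\[\Gamma_\Delta=\{\alpha=\beta=0\},\quad\Gamma_L=\{n=\beta=0\},\quad\Gamma_0=\{n=\theta=0\}.\]
For $q\neq0$ this is seen from $\Theta$. For $q=0\neq\beta$ the cubic is cuspidal, because $\partial F_0/\partial n$ does not vanish at $\ell=a=0$.

\item[Model III.] Take $\mu=\theta=1$, $n=\tau$, $T=\tau+u^3+v^3$ and
\[Q=uv^2z_1^2+Tz_1z_2+u^2vz_2^2,\qquad C=(uz_1+vz_2)^3+\tau(z_1^3+z_2^3),\]
so that $q=T^2-4u^3v^3$. The sheaf $E$ is generated by
\begin{align*}
\ell_4&=u^2v^2X+u(T-v^3)z_1+v(T-u^3)z_2,\\
\ell_5&=uvTX+v^2(4u^3-T)z_1+u^2(4v^3-T)z_2
\end{align*}
and $qX,qz_1,qz_2$, with the relations
\[T\ell_4-uv\ell_5=q(uz_1+vz_2),\qquad T\ell_5-4u^2v^2\ell_4=q(uvX-v^2z_1-u^2z_2).\]
Indeed, these relations are independent away from $u=v=\tau=0$, so they define a reflexive sheaf, which agrees with $E$ in codimension one. It is flat over the $(u,v)$-plane but not free at the origin. Elsewhere $C\neq0$, and the model is locally a pullback of the standard one.

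\item[Model IV.] Let $w_1,w_2,w_3$ be the roots of $w^3+3\alpha w=\tau+w_0^3+3\alpha w_0$ and put $\mu=1$, $\theta_k=w_k-w_0$. Define $\ell_2,\ell_3$ by permuting the indices in \eqref{eq: lattice}. The basis $z_0,z_1,z_2$ of $E$ is defined by
\[(w_k^2+\alpha)^3\ell_k=z_0+z_1w_k+z_2w_k^2,\]
and $F=q^3\Theta$ up to a unit. By \eqref{eq: lattice} this is a model of $Y_q$ which is regular in codimension one. It equals a unit times $\prod_k(z_0+z_1w_k+z_2w_k^2)$ up to terms of higher order in $w_0,\dots,w_3$, so at the origin it is a non-zero multiple of $z_0^3$.
\end{description}

Let $\Delta',L_i'\subset S$ be the reduced divisors over $\Delta,L_i$ along which the local class is non-zero, and let $\Delta'',L_i''$ be the remaining ones.

\begin{table}[ht]
\caption{Charts over $\Delta\cap L_i$ and equations of the boundary. Types I and II are standard models with $\beta=\tau-\gamma$.}\label{tab: types}
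\centering\small
\begin{tabular}{clcccccc}
\toprule
type & model & $\Delta'$ & $\Delta''$ & $L_i'$ & $L_i''$ & degree & sheets\\
\midrule
O & Weierstrass & & $\Delta$ & & $L_i$ & $1$ & $3(\na-\nb)$\\
I & $n=1$, $\theta=\tau$ & $\alpha$ & & & $\gamma^2+4\alpha^3$ & $3$ & $6(\na+2\nb)$\\
II & $n=\tau$, $\theta=1$ & $\alpha$ & $\gamma-\alpha^3$ & $\gamma$ & & $6$ & $12(\na-\nb)$\\
III & Model III & $uv$ & & $u^3-v^3$ & & $18$ & $6(\na-\nb)$\\
IV & Model IV & $\alpha$ & & $\alpha+w_0^2$ & $4\alpha+w_0^2$ & $9$ & $54\na$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lem}\label{lem: local}
Up to sign, the non-zero local classes are extended by the following models.
\begin{enumerate}
\item Over $\Delta\setminus\bigcup L_i$, by the standard model with $n=1$, $\theta=\tau$, $\beta=t-\gamma$.
\item Over $L_i\setminus\Delta$, by the standard model with $\alpha=\theta=1$, $n=\tau$. There is a class $\delta_i$ supported in $D$ with $\nu(\delta_i)=1$, and the local class of $\xi$ is its orthogonal projection to $\IF_3\delta_i$.
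\item Over $\Delta\cap L_i$, by the models in Table \ref{tab: types}. The table also gives the degree of each chart over $B$ and the number of sheets of $S^\circ$ of each type.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The sheaf $Y[3]$ is constant on $D$. A local class is given by two affine involutions of $\IF_3^2$, that is, by their difference $\rho$. Choose $\Theta$ so that $\rho$ acts diagonally. The standard model then has class $\pm\rho$.

Now let $t_i\in D$. The subgroup of $Y[3]$ that extends over $t_i$ singles out a triangle of flex lines, so every model can be written as $\Theta$ with $\mu=1$. The sides of the triangle form a triple cover $\tilde D\to D$, simply branched at the roots of $q$. The $\theta_k$ form a function on $\tilde D$ with norm $\tau$, defined up to $c^3/N(c)$ for a unit $c$.

(2) Here $\tilde D$ consists of two discs, and the class is determined by which of the three points over $t_i$ is the zero of this function. The non-zero classes are those for which $\theta_1$ is a unit, as in the standard model. Since $Y_q[3]$ has no cohomology on $\partial D$, the local cohomology is an orthogonal summand of the global one. For $\beta=0$, the substitution $z\mapsto z+3\tau x$ turns the model into $y^2z=\tau^2x^3+\dots$. So $E$ contains the Weierstrass bundle with colength $4$, and $\nu(\delta_i)=1$.

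(3) If $\tilde D$ is connected, it is a disc. After removing units and rescaling its coordinate $w$ we arrive at Model IV.

Otherwise $\tilde D$ is the union of a disc and an annulus. Join the roots of $q$ by two arcs passing on either side of $t_i$. The winding numbers of $\theta_2$ along their preimages identify these classes with $\IF_3^2$. The two numbers are equal if and only if $\theta_2$ has no zero. Each of them vanishes if and only if the local class along the corresponding branch of $\Delta$ is zero. Hence types O, I, II, III realise $(0,0)$, $(1,1)$, $(1,0)$, $(1,-1)$ up to sign and order. They account for $1,2,4,2$ local classes.

At the centre of these four charts the model differs from a regular model of $Y$ only over $t_i$, and the latter has degree $1,-4,-2,0$ respectively. For types I and II this is read off from $F=\tau(z^3-xyz+y^3-\tau x^3)$ and $F=z^3-\tau xyz+\tau y^3-\tau^3x^3$. For type III the model of $Y$ is $F_0/\tau$. So we obtain classes in $H^1(\IP^1,Y[3])$ with $\nu=2,0,2,1$. For a fixed local class this assignment is three-to-one, because the group $H^0(\partial D,Y[3])=\IZ/3$ of gluings extends over $D$ for $Y$ but not for $Y_q$. Lemma \ref{lem: forms} gives the first four numbers of sheets, and the remaining sheets are of type IV.
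\end{proof}

We regard $S$ as an orbifold with these charts. A point that absorbs $m$ sheets and has a chart of degree $k$ is counted with weight $m/k$. By uniqueness in codimension one, the local models glue up to twists by line bundles from $S$. Let $\pi\colon S\times\IP^1\to S$ be the projection. Since $R\pi_*E$ has rank $-1$, requiring its determinant to be trivial fixes the twist. We thus obtain a global sheaf $E$ and a cubic $F$ defined up to sign.

\subsection{Chern classes}\label{sect: chern}

Let $H$ be the pullback of a line in $B$ and let $h$ be the class of a point in $\IP^1$, so that $\lambda=3h+\frac12H$. We have $2H=3\Delta'+\Delta''$ and $H=2L_i'+L_i''$. Table \ref{tab: types} shows that $\Delta'\to\Delta$ has degree $24\na$, that $\Delta'\Delta''=48(\na-\nb)$ and that $L_i'L_i''=12\na$. We get
\begin{equation}\label{eq: numbers}
\begin{gathered}
H^2=81\na-9\nb,\quad H\Delta'=48\na,\quad HL_i'=27\na-9\nb,\quad \Delta'^2=16(\na+\nb),\\
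\Delta'L_i'=16\na-4\nb,\quad L_i'^2=\tfrac12(15\na-9\nb),\quad L_i'L_j'=9\na-6\nb .
\end{gathered}
\end{equation}
For the last number, the relevant classes are $\pm\delta_i\pm\delta_j+\xi'$ with $\xi'$ isotropic in $\langle\delta_i,\delta_j\rangle^\perp$. This space is non-split of dimension $22$, and the chart has degree $4$.

Let $c_2,c_3$ be the rational Chern classes of $E$ after a formal twist making $c_1=0$. Outside the curves $\Gamma_\Delta$ over $\Delta'$ and $\Gamma_L=\sum L_i'\times\{t_i\}$ the model is regular.

\begin{lem}\label{lem: chern}
On $S\times\IP^1$ we have
\[9c_2+21\lambda^2=30\Gamma_\Delta+8\Gamma_L,\qquad 81c_3+27\lambda c_2+3\lambda^3=24(507\na-261\nb).\]
\end{lem}
\begin{proof}
Call the left hand sides $\phi_2$ and $\phi_3$. Where $E$ is locally free, consider the bundle of lines $\ell\subset E$ and put $l=c_1(\ell)$. The scheme $\Phi$ of linear factors of $F$ is the zero scheme of a section of $S^3(E/\ell)\otimes\lambda$. This bundle has Euler class
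\[e=(9l^2-3l\lambda+\lambda^2+9c_2)(3l^2-3l\lambda+\lambda^2+c_2).\]
The pushforwards of $e$ and $(3l+\lambda)e$ are $\phi_2$ and $\phi_3$. So both classes localise on the locus of reducible cubics.

Consider the standard model with $\mu=1$ and independent parameters $\alpha,\beta,n,\theta$. It is equivariant for a two-dimensional torus. The Chern roots belonging to $x,y,z$ are $-\zeta,0,\zeta$, and the parameters have classes $[\alpha]=\lambda+\zeta$, $[\beta]=\lambda$ and $[\theta]=-[n]=\lambda+3\zeta$. Therefore
\begin{align*}
\phi_2&=21\lambda^2-9\zeta^2=30[\alpha][\beta]+8[n][\beta]+[n][\theta],\\
\phi_3&=3\lambda^3-27\lambda\zeta^2=9[\theta]\Gamma_\Delta+8[\theta]\Gamma_L-2\lambda\Gamma_0 .
\end{align*}
The three products in the first line are linearly independent. So $30,8,1$ are the multiplicities of $\Phi$ over $\Gamma_\Delta,\Gamma_L,\Gamma_0$, which proves the first formula.

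Over $\Gamma_\Delta$ and $\Gamma_L$ the line bundle with class $3l+\lambda$ has the section $\theta z^3$. This section is intrinsic: it is the term of $\Theta$ belonging to the unbranched side of the triangle. Over $\Gamma_0$ there is the rational section $(\beta y-\alpha z)^3/q$. The only further component of $\Phi$ lies over $\alpha=\beta=\theta=0$, where $F=0$, and the second line says that this locus has total coefficient $9$.

On $S\times\IP^1$ the section $\theta z^3$ has neither zeros nor poles except over the points $\Delta\cap L_i$. So $\phi_3$ is a sum of local contributions. We have just seen that these are $0,9,0$ for types O, I, II.

For type IV the scheme $\Phi$ has no further component, and the section along $\Gamma_\Delta$ is $F\neq0$. The curve $\Gamma_L$ is given by $w_2=w_3=w_0$ and $w_1=-2w_0$. Approach it with $\theta_2=-\theta_3=s/2$. Then $q\ell_1\to0$, so that, up to units,
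\[\lim qX_1=\lim qs(X_2-X_3)=\lim w_0^4s^3(\ell_2-\ell_3)=w_0(z_0+z_1w_0+z_2w_0^2).\]
Hence $\theta_1(qX_1)^3$ vanishes to order $4$ and the contribution is $32$.

For type III we make $\theta$ a fourth parameter and give $u,v,\tau,\theta$ the weights $1,1,3,-3$. Passing to an equivariant blow-up on which $E$ becomes locally free changes $\phi_3$ by a cycle on the line $u=v=\tau=0$. Away from this line we have the standard model. So if $\kappa$ is the contribution we are looking for, then
\[\phi_3=9[\theta]\Gamma_\Delta+8[\theta]\Gamma_L-2\lambda\Gamma_0+\kappa[u][v][\tau].\]
Here $\lambda=3$, $\Gamma_\Delta=6$, $\Gamma_L=9$ and $\Gamma_0=-9$. The sheaf $E$ has generators of weights $4,5,6,6,6$ and relations of weights $7,8$, which gives $c_2=6$ and $c_3=22$. Thus $2349=-324+3\kappa$ and $\kappa=891$.

By Table \ref{tab: types} each of the $24$ points contributes $9\cdot2(\na+2\nb)+32\cdot6\na+891(\na-\nb)/3$.
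\end{proof}

The complex $R\pi_*E$ is represented by a map of vector bundles of ranks $r$ and $r+1$. Let $\kz\subset S$ be the scheme defined by its maximal minors. It is supported at the points over which $E$ has a section.

\begin{prop}\label{prop: porteous}
If $\kz$ is finite, its length is $(5225\na-16257\nb)/36=84\,340\,224\,702$.
\end{prop}
\begin{proof}
Write $c_2=\eta h+\eta_0$ with classes $\eta,\eta_0$ from $S$. Lemma \ref{lem: chern} gives
\[\eta=-7H+\tfrac{10}3\Delta'+\tfrac89{\textstyle\sum} L_i',\qquad \eta_0=-\tfrac7{12}H^2+80\na=\tfrac14(131\na+21\nb).\]
From \eqref{eq: numbers} we get
\[\eta^2=\tfrac19(1673\na-7617\nb),\qquad\lambda c_2=\tfrac14(731\na-195\nb),\qquad\lambda^3=\tfrac94H^2,\]
and then Lemma \ref{lem: chern} gives $c_3=\frac19(743\na-543\nb)$. By Grothendieck--Riemann--Roch, up to a twist, $\operatorname{ch}(-R\pi_*E)=1+\eta-\frac13\eta_0-\frac12c_3$. By Porteous' formula the length of $\kz$ is $c_2(-R\pi_*E)=\frac12\eta^2+\frac13\eta_0+\frac12c_3$, which does not depend on the twist.
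\end{proof}

\section{Strata of the degeneracy locus}

\begin{thm}\label{thm: strata}
The scheme $\kz$ is finite and consists of the following points, whose numbers are as in Table \ref{tab: cases}.
\begin{description}
\item[$(C)$] The points of $S^\circ$ described in Proposition \ref{prop: count}.
\item[$(R_1)$, $(R_2)$, $(R_3)$] The points of $S^\circ$ with splitting $(0,-1,-3)$, $(1,-1,-4)$, $(1,-2,-3)$.
\item[$(B_1)$] The points of type III.
\item[$(B_2)$] Over each $L_i\cap L_j$, the point of weight $\frac12$ given by $\pm\delta_i\pm\delta_j$.
\item[$(B_3)$] Over each $\Delta\cap L_i$, the point of type I whose class in $H^1(\IP^1,Y[3])$ is zero.
\end{description}
\end{thm}
The points $(R_k)$ come from rational curves on $Y$, so we count these first.

\subsection{Contact sections}

As for cubics, the models of $Y$ by a binary quartic $f$ are classified by $H^1(\IP^1,Y[2])$. The curve $\Gamma=\{f=0\}$ lies on a ruled surface $\IF_e$, whose minimal section and fibre we denote by $\sigma$ and $\varphi$. On a section $\Sigma$ the form $f$ has degree $4+2\Sigma^2$. The zero class lives on $\IF_4$. For the other classes the K3 surface $w^2=f$ has no section, so $e\leq1$ and $\Gamma$ is smooth of genus $9$. By \cite[\S\S4, 6]{vG05} there are $2^{19}+2^9-1$ classes with $e=0$ and $2^{19}-2^9$ classes with $e=1$.

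A \emph{contact section} is one of the following, where $q$ is a quadratic form.
\begin{enumerate}
\item[(i)] A non-zero class $f$ with a section $\Sigma$ such that $-1\leq\Sigma^2\leq3$ and $f|_\Sigma=qb^2$.
\item[(ii)] A section $\Sigma=\{x=N/D\}$ of $\IF_4$ such that $\deg D\leq1$ and $D(N^3+g_2ND^2+g_3D^3)=qb^2$. In this case $\Gamma$ denotes the curve $x^3+g_2x+g_3=0$ of genus $10$.
\end{enumerate}

\begin{lem}\label{lem: incidence}
The contact sections form a finite reduced scheme. For each of them $qb$ is squarefree and $q\in B^\circ$. If $\deg D=1$, then the fibre of $Y$ over the root of $q/D$, with the $2$-torsion point marked by $\Sigma$, is general.
\end{lem}
\begin{proof}
Let $\Gamma$ vary in its linear system. In all cases $H^1(\ko(\Gamma-\Sigma))=0$, so the restriction of $\Gamma$ to $\Sigma$ is arbitrary. Adding members of $\Sigma+|\Gamma-\Sigma|$ moves the other points of $\Gamma$ on a given fibre freely. Hence the data $(\Gamma,\Sigma,q,b)$ form a smooth irreducible variety of dimension $\dim|\Gamma|$, whose general point has the stated properties. Since $Y$ is very general, we conclude by generic smoothness.
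\end{proof}

\begin{prop}\label{prop: contact}
Each class with $e=0$ has $24$ contact sections with $\Sigma^2=0$. Each class with $e=1$ has $11178$ contact sections with $\Sigma^2=3$. There are $394656$ contact sections with $\deg D=1$.
\end{prop}
\begin{proof}
The first number follows from the Riemann--Hurwitz formula.

For a linear series $\IP^r$ of degree $d$ on a curve $\Gamma$ of genus $g$, let $\mathcal W\subset\IP^r\times\Gamma^{(r)}$ be the scheme of pairs $(\Sigma,Z)$ with $\Sigma\geq2Z$. It is the zero scheme of a section of a bundle $\mathcal V$ of rank $2r$. By de Jonqui\`eres' formula \cite[VIII.5]{ACGH85} its Euler number is
\[2^r\sum_{i=0}^r\binom gi\binom{d-r-i}{r-i}.\]
For $|\sigma+2\varphi|$ on $\IF_1$ we have $(g,d,r)=(9,10,4)$ and get $11184$. For $|\sigma+5\varphi|$ on $\IF_4$ we have $(g,d,r)=(10,15,7)$ and get $394752$. By Lemma \ref{lem: incidence} each contact section counts once.

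Suppose that a member of $\mathcal W$ is the sum of a section and a single fibre. It has at most two, respectively one, points of odd intersection with $\Gamma$. This forces the fibre to lie over some $t_i$ and the section to be a contact section with $q(t_i)=0$, contrary to Lemma \ref{lem: incidence}. By the same parity count, the only reducible members are the $\sigma+2\varphi_t$ in the first case and the $\sigma+2\varphi_t+2\varphi_{t'}+\varphi_{t_i}$ in the second. They form a line $P$, respectively $24$ planes $P_i$; let $\hh$ be the hyperplane class.

Such a component contributes $\int c(\mathcal V-T)\cap c_*(\mathcal W)$, where $T$ is the ambient tangent bundle and $c_*(\mathcal W)=c(T)\cap s(\mathcal W)$ depends only on the scheme $\mathcal W$ \cite[Ex.~4.2.6]{Ful98}. On the component $\ko_{\IP^r}(1)$ has class $2\hh$ and $Z$ moves in a linear system, so Riemann--Roch on $\Gamma$ gives
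\[c(\mathcal V-T)=(1+2\hh)^{d-g-r}(1+\hh)^{g-r-1}.\]

\emph{The line $P$.} Contract $\sigma$. Then $\Gamma$ becomes a nodal sextic, and our series is cut out by the conics through the node. A conic through three collinear points contains their line, so near $P$ the scheme $\mathcal W$ parametrises only double lines. Thus $\mathcal W$ is generically the divisor $2P$ in the surface of pairs consisting of a line and four of its points on $\Gamma$. This surface is a blow-up of $\Gamma^{(2)}$ with exceptional curve $P$, so $c_*(2P)=2+6\hh$.

This description fails only at the two nodal tangents. There the line restricts to the tangent branch as $x^2+c_1x+c_0$. The conditions are that $c_0^2=0$ and that $(x^2+c_1x+c_0)^2/x$ has a double root $z$. With $u=z+c_1$ they give the ideal $u^2(u+z,z^2)$, so each of the two points adds $2$ to the Segre class. The contribution of $P$ is $\int(1-2\hh)(2+10\hh)=6$.

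\emph{The planes $P_i$.} Put $t_i=0$ and write the members of $P_i$ as $tG^2$ with $G$ quadratic. Omit for a moment the conditions imposed near the simple point of $\Gamma$ over $0$. The other conditions define the reduced plane $P_i$: a first-order deformation $N-xD$ has to vanish on two sheets over the roots of $G$, so $D=0$ and $tG$ divides $N$. Hence this component of $\mathcal W$ is the fibre product of
\[\IP^2\to\IP^5,\ G\mapsto tG^2,\qquad\text{and}\qquad\IP^2\times\IP^1\to\IP^5,\ (G_1,l)\mapsto lG_1^2 .\]
It is reduced where $G(0)\neq0$. Transversally to the line $G(0)=0$ its ideal is $u(u+2z,z^2)$, so $c_*(\mathcal W)=1+5\hh+k\hh^2$ for some $k$. The intersection number in $\IP^5$ is
\[4\cdot12=\int(1+2\hh)^6(1+\hh)^{-6}c_*(\mathcal W)=39+k,\]
so $k=9$. The contribution of $P_i$ is $\int(1-2\hh+5\hh^2)(1+5\hh+9\hh^2)=4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: strata}}

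At a point of type III the restriction of $E$ has torsion, so these points lie in $\kz$. Their weighted number is $8(\na-\nb)$. Let $(E,F)$ be the model at any other point of $\kz$.

\subsubsection{The generic fibre has a rational flex}
Then the class is trivial outside the discs. If $q$ is not a square, it is a combination of the $\delta_i$ with $q(t_i)=0$, and $\nu=2$ leaves only $(B_2)$. Now let $q$ be a square. In type IV, and on $\Delta'$ away from the $L_i$, the monodromy along $\partial D$ fixes no flex. On $\Delta''$, which includes types O and II, we obtain a class of $Y$ with $\nu=2$, and this is non-zero. This leaves $(B_3)$. We shall see in Section \ref{sect: mult} that both kinds of points do lie in $\kz$.

From now on we assume that there is no rational flex.

\subsubsection{The form $q$ is a square}
The Mordell--Weil group of $Y$ is trivial, so the generic fibre has no rational point at all. By \eqref{eq: degrees} the splitting is $(0,-2,-2)$. Let $q=t^2$.

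On $\Delta'$ there is a basis $x,y,z$ near $t=0$ in which $F$ has weight at least $6$ for the weights $0,1,2,3$ of $x,y,z,t$. This holds for the standard model with $\alpha=0$, and for type IV by continuity. The condition depends only on the flag $\langle z\rangle\subset\langle y,z\rangle$ at $t=0$, which we may take to be a coordinate flag. It imposes $13$ independent conditions on the $40$ coefficients of $F$. The automorphisms of $(\IP^1,E)$ that fix the flag form a group of dimension at least $10$, which acts with finite stabilisers. So there are at most $17$ moduli, and $Y$ does not occur.

On $\Delta''\setminus\Delta'$ the model is locally the Weierstrass model, and $E=\langle 1,t^2x,t^3y\rangle$ lies in a regular model of $Y$ of degree $1$. Having no section, the latter has splitting $(1,0,0)$, so it is a general quartic surface containing a line. A section of $E$ gives a plane section with a triple point. If the point is not on the line, this means six conditions on at most five parameters. If it is on the line, the plane contains the line, and we have three conditions on two parameters. So this does not occur either.

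\subsubsection{The form $q$ is not a square}
By the local models, the only singularities of $\{F=0\}$ are one unode over each root of $q$. Suppose that $O=(0:0:1)$ lies on the surface. Write
\[F=r\ell y_2^2+Qy_2+C,\]
where $r$ is a form on $\IP^1$, the forms $\ell,Q,C$ involve only $y_0,y_1$, and $\ell$ vanishes nowhere. Projection from $O$ gives the quartic model $f'=Q^2-4r\ell C$ of $Y_q$.

\emph{Every zero of $r$ has order exactly two.} Indeed, over such a zero $O$ is singular on the surface and hence a unode. So the zero is not simple and $Q$ is a square there. At a zero of order at least three the discriminant of $f'$ would then vanish to order at least $8$, whereas that of $Y_q$ vanishes to order at most $7$.

Let the splitting be $(0,-2,-2)$. Suppose that a unode lies on the curve $F=y_0=0$ of bidegree $(1,3)$, say at $y_1=0$. Then the equation of this curve is divisible by $y_1^2$. So $O$ lies on the surface with $\ell=y_0$ and $\deg r=3$, which is impossible. Hence we are in case $(C)$.

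Otherwise $d_2\leq-3$ and $O$ lies on the surface. Since the generic fibre is smooth, \eqref{eq: degrees} gives $d_1\geq-2$ and $d_1-d_2\leq3$. For $(2,-2,-4)$ and $(3,-2,-5)$ the point $O$ would be a flex. The three splittings $(R_k)$ remain.

For $(0,-1,-3)$ and $(1,-1,-4)$ we have $\deg r\leq1$, so $r$ is constant. On the section $\Sigma'=\{\ell=0\}$ we have $f'=b^2$, where $b=Q|_{\Sigma'}\neq0$ has degree $4$, respectively $1$. The triple $(f',\Sigma',\pm b)$ determines $\pm F$. Each unode maps to a triple point of $\{f'=0\}$, and the elementary transformations at these two points turn $f'$ into a quartic model $f$ of $Y$. The transform $\Sigma$ of $\Sigma'$ has $-1\leq\Sigma^2\leq3$, so it is a contact section and $q\in B^\circ$. The fibres over the roots of $q$ are therefore cuspidal. The tangent at $O$ misses the cusp, so the triple points are not on $\Sigma'$ and $f|_\Sigma=qb^2$. Thus $\Sigma^2=3$, respectively $0$. By Lemma \ref{lem: incidence} the construction can be reversed for every such contact section.

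For $(1,-2,-3)$ we have $r=t^2$, where $t=0$ is a root of $q$. An automorphism of $E$ brings $F$ to the form
\[t^2y_0y_2^2+(y_1^2-3x_Py_0^2)y_2+t^{-2}\bigl(2y_Py_1+(3x_P^2+q^2g_2)y_0\bigr)y_0^2 ,\]
where $(x_P,y_P)$ is a polynomial section of $Y_q$. The unode gives $x_P(0)=0$, so $x=x_P/q$ is a contact section of type (ii) and $q\in B^\circ$. At the other root of $q$ the fibre is integral, so $x_P$ does not vanish there and $\deg D=1$. Conversely, the formula gives a regular model for each such contact section.

By Proposition \ref{prop: contact} the numbers of points $(R_1)$, $(R_2)$, $(R_3)$ are $11178(2^{19}-2^9)$, $24(2^{19}+2^9-1)$ and $394656$. This completes the proof of Theorem \ref{thm: strata}.\qed

\section{Multiplicities}\label{sect: mult}

Near a point of $\kz$ the complex $R\pi_*E$ is given by an $r\times(r+1)$ matrix $M$ on a chart. The multiplicity of the point is the colength of the ideal of maximal minors.

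\begin{lem}\label{lem: weights}
Give the two coordinates positive weights $\rho_1,\rho_2$. Assume that $M_{ij}$ has order at least $v_i+w_j$, and let $\bar M$ be the matrix of the terms of exactly this order. Let $m$ be the coefficient of $x^2$ in
\[\frac{\prod_j(1+w_jx)}{\rho_1\rho_2\prod_i(1-v_ix)}.\]
\begin{enumerate}
\item If $\bar M$ has rank $r$ away from the origin, the multiplicity is $m$.
\item Let $\rho_1=\rho_2=1$ and let $\bar M$ drop rank on finitely many lines. Then the multiplicity is $m$ plus the multiplicities of $(M_{ij}/\epsilon^{v_i+w_j})$ along the exceptional curve $\epsilon=0$ of the blow-up.
\end{enumerate}
\end{lem}
\begin{proof}
In the first case the Hilbert--Burch resolution shows that the degeneration to $\bar M$ is flat, and it computes the length. In the second case compare the Porteous classes of the two matrices on the blow-up.
\end{proof}

Below we describe $E$ by gluing along a circle and give weights also to $t$ and to the frames. If the gluing does not lower weights, then rescaling shows that $M$ is as in the lemma and that $\bar M$ is computed from the leading part of the gluing.

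\subsection{Cases $(C)$ and $(R_1)$}\label{sect: C}

A tangent vector to $\kz$ at a point $(C)$ preserves the splitting and the two unodes. So it is a first-order deformation of a form \eqref{eq: FX} that fixes $Y$. It is trivial because $X\mapsto Y$ is generically \'etale, and the multiplicity is $1$.

At a point $(R_k)$, consider a tangent vector along which $O$ deforms as a section of the minimal resolution. The constructions of the previous section then give a first-order deformation of the contact section, so the vector is zero by Lemma \ref{lem: incidence}. In case $(R_1)$ the curve $O$ is a connected component of $F=y_0=0$. It therefore deforms along every tangent vector to $\kz$, and the multiplicity is $1$.

\subsection{Cases $(R_2)$ and $(R_3)$}\label{sect: R}

Let $t=0$ be the zero of $b$, respectively of $r$. Elsewhere $O$ is a smooth point of the fibre and not a flex, so there $E$ is the bundle of fibrewise $2$-jets of $\ko(1)$ along $O$. In the minimal resolution $O$ has normal bundle $\ko(-3)$. Extend $O$ to the nearby surfaces outside a disc around $0$. In a fibre coordinate $\sigma$ over the disc, the extension can be taken to be
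\[\sigma=e=e_1/t+e_2/t^2\]
up to holomorphic terms. Here $(e_1,e_2)\in H^1(\ko(-3))$ is the obstruction to deforming $O$, so by Section \ref{sect: C} the $e_k$ are coordinates on $S$.

A section of $E$ over the disc extends to $\IP^1$ if and only if its value and its first two $\sigma$-derivatives at $e$ are $O(t^{d_2})$, $O(t^{d_2+3})$ and $O(t^{d_2+6})$ at infinity. This holds up to a triangular change of the three functions. By adjusting the outer frame we reduce the change to terms $t^k$ with $k>0$ on the diagonal and $k>3$, respectively $k>6$, off it. These terms, and the holomorphic terms of $e$, raise the weights used below.

\begin{description}
\item[Case $(R_2)$.] Give $t,\sigma,e_1,e_2$ the weights $1,1,2,3$. The leading terms of a local basis are $1$, $\sigma$ and $t\sigma^2+\sigma^3$. Let the last one have coefficient $1$ or $t$, and eliminate the other two coefficients. The coefficients of $t^{-1},t^{-2},t^{-3}$ in the value give
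\[\bar M=\begin{pmatrix}-e_1^2&0&e_2^2+e_1^3\\-2e_1e_2&e_1^3-e_2^2&3e_1^2e_2\end{pmatrix}.\]
This has rank two away from the origin. With $v=(0,1)$ and $w=(4,5,6)$ the multiplicity is $90/6=15$.

\item[Case $(R_3)$.] Give $t,\sigma,e_1,e_2$ the weights $2,-1,1,3$. With $x=t\xi$ and $y=t^2\sigma$ the resolution is $t\sigma^2=\xi^3+g_2\xi+g_3$. So the leading terms of a local basis are $1$, $t^2\sigma$ and $t\,\Xi(t\sigma^2)$, where $\Xi$ is the local inverse of this cubic at the marked root. If the cubic is $\xi-\xi^3$ with marked root $0$, the last element is $t^2\sigma^2+t^4\sigma^6+O(t^6\sigma^{10})$. The coefficient of $t$ in the derivative and those of $t^{-1},t^{-2}$ in the value then give
\[\bar M=\begin{pmatrix}2e_1&2e_1e_2&e_2^2+e_1^6\\2e_2&e_2^2+e_1^6&6e_1^5e_2\end{pmatrix}.\]
This has rank two away from the origin. The same then holds for a general marked cubic, which is our situation by Lemma \ref{lem: incidence}. With $v=(0,2)$ and $w=(1,4,6)$ the multiplicity is $60/3=20$.
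\end{description}

\subsection{Case $(B_1)$}\label{sect: B1}

The bundle $\tilde E\supset E$ that carries $F_0$ restricts at the centre to a model of $Y$ of degree $0$ whose class is non-zero. This model has no section, so $\tilde E$ is trivial. The module $\pi_*(E/q\tilde E)$ has the basis $\ell_4,\ell_5$, and $M$ is given by the residues of $\ell_4/q$ and $\ell_5/q$. Thus
\[\bar M=\begin{pmatrix}0&u&v\\uv&-v^2&-u^2\end{pmatrix}.\]
The minors generate $(u^2v,uv^2,u^3-v^3)$, and the multiplicity is $7$.

\subsection{Case $(B_2)$}\label{sect: B2}

In the last two cases the model outside the discs is the Weierstrass model, so we need to compare it with $\Theta$. For $\mu=1$ and $(\theta_1,\theta_2,\theta_3)=(\tau,1,1)$ put
\[\ell=X_1-3(X_2+X_3),\qquad x'=X_2+X_3,\qquad y'=X_2-X_3 .\]
Then $\Theta=0$ reads $\ell y'^2=\ell x'^2+4x'^3+4\tau(\ell+3x')^3$. Up to constants and a shift, the Weierstrass coordinates of $Y$ are therefore
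\[x_Y=u^2(1+27\tau)\,x'/\ell,\qquad y_Y=u^3(1+27\tau)\,y'/\ell\]
for a unit $u$. Put $t_i=0$ and write the two factors as $1+\kappa_1t+\dots$ and $1+\kappa_2t+\dots$. The pair $(\kappa_1,\kappa_2)$ is determined by the $1$-jet of $(g_2,g_3)$ and varies freely with it, and
\begin{equation}\label{eq: kappa}
3\kappa_1-2\kappa_2=27\tau'(0).
\end{equation}

Now let $t_j=\infty$ and $q=(t+\beta^2)(1+\beta'^2t)$. Near $0$ we use \eqref{eq: lattice} with $s^2=t+\beta^2$ and $\theta_{2},\theta_3=\beta\pm s$. The local sections of $E$ are
\begin{equation}\label{eq: inside}
a(s^2)X_1+\psi(s)X_2+\psi(-s)X_3,\qquad \psi\equiv-a(0)(3\beta+s)\mod s^2 .
\end{equation}
The outer flex tangent is $\ell=X_1+3W(s)X_2+3W(-s)X_3$ with $W=(s+\beta)^{2/3}(s-\beta)^{1/3}$. Take the outer frame
\[y_0=t\ell,\qquad y_1=q(x_Y-x_*)\ell/t,\qquad y_2=q^{3/2}y_Y\ell/t\]
of degrees $(1,-1,-4)$. The quartic $x_*(t)$ is chosen so that this frame extends over $0$ if $\beta=0$ and over $\infty$ if $\beta'=0$.

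The gluing at $0$ does not lower the weights $1,2,2,0,1$ of $\beta,t,y_0,y_1,y_2$. Order by order we absorb its holomorphic terms in the inner frame. We absorb those polar terms that preserve the flag $\langle y_0\rangle\subset\langle y_0,y_1\rangle$ in the outer frame; at $\infty$ they only raise the analogous weights. Then the inner frame becomes $y_0+fy_1+gy_2$, $y_1+ey_2$, $y_2$. Here $e,f,g$ are series in $t^{-1}$ without constant term, whose coefficients of $t^{-k}$ are divisible by $\beta^{2k-1}$, $\beta^{2k+2}$, $\beta^{2k+1}$. The same holds at $\infty$.

Index the rows of $M$ by $y_0,ty_0$ and the columns by $t^{-j}y_2$ for $j=1,2,3$. Eliminating the coefficient of $y_1$ gives $M=M^0+M^\infty+M^{\times}$. The matrices $M^0$ and $M^\infty$ belong to the two gluings taken separately, and $M^\times$ combines $e$ at one point with $f$ at the other. Thus
\[M^0_{ij}\in(\beta^{2i+2j-1}),\quad M^\infty_{ij}\in(\beta'^{13-2i-2j}),\quad M^\times_{ij}\in(\beta^{2j-1}\beta'^{8-2i},\ \beta^{2i+2}\beta'^{7-2j}).\]

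\begin{lem}\label{lem: B2}
The entry $M^0_{11}$ is a unit times $\beta^3$. The minor of the first two columns of $M^0$ is divisible by $\beta^{11}$, and for $\beta'=0$ it has order exactly $12$.
\end{lem}
\begin{proof}
In the leading part set $\beta=3$ and $a=a_0+a_1s^2+a_2s^4$. We have $W=\sum W_ks^{1-k}$ with $kW_k=W_{k-1}+9(k-3)W_{k-2}$, so
\[W_0,\dots,W_9=1,\ 1,\ -4,\ -\tfrac43,\ -\tfrac{28}3,\ -\tfrac{20}3,\ -\tfrac{388}9,\ -\tfrac{364}9,\ -\tfrac{2228}9,\ -\tfrac{21884}{81}.\]
The first column vanishes on a section if and only if $\psi$ is the polynomial part of $3aW$. Then \eqref{eq: inside} reads $3a_0=a_1+5a_2$ and $a_0=3a_1+7a_2$, so $a$ is a multiple of $(s^2-1)^2$. There is no solution with $a_2=0$, which proves the first claim.

For this $a$ the polar part of $aW$ is proportional to $R=s^{-1}+s^{-2}+6s^{-3}+\frac{62}9s^{-4}+\dots$. The other two columns are measured by the coefficients of $s^{-1}$ and $s^{-3}$ in $R(s)W(-s)$, which are $0$ and $\frac{16}9$. So in the leading part the minor of columns $1,2$ vanishes and that of columns $1,3$ does not.

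For $\beta'=0$, the coefficient of $\beta^{12}$ in the first minor is a linear form in $\kappa_1,\kappa_2$. Changing $\kappa_2$ adds to each column a multiple of the next one, so it changes the first minor by a non-zero multiple of the second. Hence the linear form is not identically zero, and it does not vanish for very general $Y$.
\end{proof}

Subtract from the second column of $M$ the first times $M^0_{12}/M^0_{11}$ and the third times $M^\infty_{22}/M^\infty_{23}$. By Lemma \ref{lem: B2} and its analogue at $\infty$, the only terms of degree less than $9$ left in this column are $\beta^4\beta'^3$ in the first row and $\beta^3\beta'^4$ in the second. Two more column operations remove them. Up to non-zero constants we arrive at
\[\bar M=\begin{pmatrix}\beta^3&\beta'^9+\beta(\dots)&0\\0&\beta^9+\beta'(\dots)&\beta'^3\end{pmatrix}.\]
This has rank two away from the origin. With $v=(0,0)$ and $w=(3,9,3)$ the multiplicity is $63$.

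\subsection{Case $(B_3)$}\label{sect: B3}

At the centre $E$ is the Weierstrass model of $Y$, with splitting $(2,-2,-4)$. Choose the coordinate on $\IP^1$ so that $t=\tau+O(\tau^3)$, and rescale $\gamma$ so that $\beta=\tau-3\gamma$. Near $\partial D$ define $V\approx1/\beta$, $\delta$ and $\omega$ by
\[\beta=V^{-1}-\alpha^3V,\qquad\delta=\alpha^3V^2,\qquad\omega=(\tau V)^{1/3}=(1+3\gamma V-\delta)^{1/3}.\]
In the coordinates $X_1=(\alpha Vz_1+z_2)/\omega$, $X_2=\omega\sqrt q\,X$, $X_3=z_1-\alpha^2Vz_2$ the cubic $F_0$ is proportional to $\Theta$ with $(\theta_k)=(\tau,1,1)$. Up to a common factor, the local section $\frac13\hat p\,x+\hat r\,y+\hat k\,z$ of the standard model is $-\frac13\omega PX_1+\omega^{-1}KX_2+GX_3$, where
\begin{align*}
P&=(1-2\delta)\hat p-3\alpha^2V(5-\delta)\hat r,\\
G&=\tfrac13\alpha V(2-\delta)\hat p+(1-5\delta)\hat r,\\
K&=\tfrac13\alpha^2V^2\hat p+\alpha V(1-\delta)\hat r+(1+\delta)^2\hat k .
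\end{align*}
Give $t,\alpha,\gamma$ weight $1$. Then $v=(0,1,2)$ and $w=(1,1,2,3)$, so $m=45$ in Lemma \ref{lem: weights}.

To pass to the blow-up we multiply $t,\alpha,\gamma$ by $\epsilon$. This puts a factor $\epsilon$ in front of $\delta$ and of $\alpha^2V$. Modulo $\epsilon^2$, a global section is given by quadratic polynomials $\hat p,\hat r,\hat k$ in $\beta$ such that
\begin{equation}\label{eq: outer}
(1-\kappa_1\epsilon t)(G-\omega P)=O(V^2),\qquad(1-\kappa_2\epsilon t)(\omega G-K)=O(V^4).
\end{equation}
Let $p_j,g_j,k_j$ be the coefficients of $V^{j-2}$ in $P,G,K$. For $\epsilon=0$ they come from such polynomials if and only if $p_j=0$ for $j>2$, $g_j=0$ for $j>3$, $k_j=0$ for $j>5$, and
\begin{equation}\label{eq: four}
3g_3-2\alpha p_2=0,\quad3k_3-3\alpha g_2+\alpha^2p_1=0,\quad3k_4-\alpha^2p_2=0,\quad3k_5=0 .
\end{equation}
By \eqref{eq: outer} these four equations become
\[\begin{pmatrix}
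5\gamma^3&-3\gamma^2&3\gamma-2\alpha\\
4\gamma^3+3\alpha\gamma^2&\alpha^2-3\alpha\gamma-3\gamma^2&6\gamma-3\alpha\\
3\gamma^4&-\gamma^3&-\alpha^2\\
2\gamma^5&-2\gamma^4&2\gamma^3
\end{pmatrix}\begin{pmatrix}p_0\\p_1\\p_2\end{pmatrix}=0 .\]
For $\gamma=1$ the first and last rows give $p=(\alpha,\alpha+1,1)$. The other two then give $(\alpha-1)^2(\alpha+3)$ and $-(\alpha-1)^2$. So the rank drops exactly at $(\alpha:\gamma)=(1:0)$ and $(1:1)$.

Put $\alpha=1$ and expand $P,G,K$ to first order in $\epsilon$, using $\beta=V^{-1}-\epsilon V$. One finds $p_3=3g_4=\epsilon(7p_1-15g_2)$ and $3g_5=-\epsilon p_2$, and the right hand sides of \eqref{eq: four} become
\[\epsilon(12g_1-5p_0),\qquad3\epsilon(k_1-2g_0),\qquad\epsilon(6k_2+3g_1-2p_0),\qquad-3\epsilon k_3 .\]

\begin{description}
\item[The point $\gamma=0$.] Here $p=(1,0,0)$, and the first and third rows acquire the terms $5\epsilon$ and $2\epsilon$. So the first three equations define a smooth curve with parameter $\gamma$. On it $\epsilon=-5\gamma^3+\dots$, while $p_1=O(\gamma^2)$ and $p_2,k_3=O(\gamma^3)$. Consequently $g_4=O(\gamma^5)$ and $g_5=O(\gamma^6)$, and the last equation restricts to $2\gamma^5+O(\gamma^6)$. This point contributes $5$.

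\item[The point $\gamma=1$.] Here $p=(1,2,1)$, $g=(1,3,2,\frac23)$ and $k=(1,4,4,\frac43,\frac13)$. The leading coefficients of $G-\omega P$ and $\omega G-K$ are $1$ and $-\frac23$. Using \eqref{eq: kappa}, the four rows acquire the terms
\[\epsilon(3\kappa_1-79),\qquad\epsilon(3\kappa_1-55),\qquad\epsilon(3\kappa_1-95),\qquad8\epsilon .\]
After eliminating with the first and last row, the other two are $4(\gamma-1)^2+16\epsilon$ and $-(\gamma-1)^2-8\epsilon$, up to terms in $(\gamma-1,\epsilon)\cdot((\gamma-1)^2,\epsilon)$. So they generate $((\gamma-1)^2,\epsilon)$, and this point contributes $2$.
\end{description}
The multiplicity is $45+5+2=52$.

\subsection{Proof of Theorem \ref{thm: main}}

By Theorem \ref{thm: strata} the scheme $\kz$ is finite, so Proposition \ref{prop: porteous} gives its length. We have now established every entry of Table \ref{tab: cases}. By Proposition \ref{prop: count},
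\begin{align*}
\deg\wp&=84\,340\,224\,702-5\,854\,768\,128-15\cdot12\,595\,176-20\cdot394\,656\\
&\qquad-7\cdot4\,648\,967\,136-63\cdot138-52\cdot24\\
&=45\,745\,855\,920 .\tag*{\qedsymbol}
\end{align*}

\begin{rem}
The computations were done by hand, so we record two checks. They are not used in the proof and we omit the details. First, the number $11178$ agrees with the Yau--Zaslow formula \cite{BL00} for the double cover of $\IF_1$. The nodal sextic has $276$ bitangents, and indeed $25650=11178+48\cdot276+1224$. Second, our method applied to the one-parameter family of twists that occurs in \cite{AZ26} gives $175448-2\cdot13\cdot2016-1456=121576$, the degree found there.
\end{rem}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH85}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris.
\newblock {\em Geometry of algebraic curves, Vol. I}.
\newblock Springer-Verlag, New York, 1985.

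\bibitem[ARVT05]{ARVT05}
M.~Artin, F.~Rodriguez-Villegas, and J.~Tate.
\newblock On the Jacobians of plane cubics.
\newblock {\em Adv. Math.}, 198:366--382, 2005.

\bibitem[AZ26]{AZ26}
V.~Alexeev and Y.~Zhang.
\newblock Periods of elliptic-elliptic surfaces.
\newblock arXiv:2612.35376, 2026.

\bibitem[BL00]{BL00}
J.~Bryan and N.~C. Leung.
\newblock The enumerative geometry of K3 surfaces and modular forms.
\newblock {\em J. Amer. Math. Soc.}, 13:371--410, 2000.

\bibitem[Cat79]{Cat79}
F.~Catanese.
\newblock Surfaces with $K^2=p_g=1$ and their period mapping.
\newblock In {\em Algebraic geometry (Copenhagen, 1978)}, volume 732 of {\em Lecture Notes in Math.}, pages 1--29. Springer, Berlin, 1979.

\bibitem[Cat80]{Cat80}
F.~Catanese.
\newblock The moduli and the global period mapping of surfaces with $K^2=p_g=1$: a counterexample to the global Torelli problem.
\newblock {\em Compositio Math.}, 41(3):401--414, 1980.

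\bibitem[dJ02]{dJ02}
A.~J. de Jong.
\newblock Counting elliptic surfaces over finite fields.
\newblock {\em Mosc. Math. J.}, 2:281--311, 2002.

\bibitem[DLM26]{DLM26}
J.~Duque Franco, A.~Liendo, and P.~Montero.
\newblock Automorphisms and Hodge isometries of surfaces with $K^2=p_g=1$.
\newblock arXiv:2610.33364, 2026.

\bibitem[DR21]{DR21}
A.~T. Do and S.~Rollenske.
\newblock Gorenstein stable surfaces with $K_X^2=1$ and $\chi(\ko_X)=2$.
\newblock arXiv preprint, 2021.

\bibitem[EGW23]{EGW23}
P.~Engel, F.~Greer, and A.~Ward.
\newblock Periods of elliptic surfaces with $p_g=q=1$.
\newblock arXiv:2308.04563, 2023.

\bibitem[FPR17]{FPR17}
M.~Franciosi, R.~Pardini, and S.~Rollenske.
\newblock Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$.
\newblock {\em Math. Nachr.}, 290(5-6):794--814, 2017.

\bibitem[Ful98]{Ful98}
W.~Fulton.
\newblock {\em Intersection theory}.
\newblock Springer-Verlag, Berlin, second edition, 1998.

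\bibitem[Kyn77]{Kyn77}
V.~Kynev.
\newblock An example of a simply connected surface of general type for which the local Torelli theorem does not hold.
\newblock {\em C. R. Acad. Bulgare Sci.}, 30:323--325, 1977.

\bibitem[Lan21]{Lan21}
A.~Landesman.
\newblock The geometric average size of Selmer groups over function fields.
\newblock {\em Algebra Number Theory}, 15:673--709, 2021.

\bibitem[Loo84]{Loo84}
E.~Looijenga.
\newblock {\em Isolated singular points on complete intersections}.
\newblock Cambridge University Press, Cambridge, 1984.

\bibitem[PR11]{PR11}
B.~Poonen and E.~Rains.
\newblock Self cup products and the theta characteristic torsor.
\newblock {\em Math. Res. Lett.}, 18:1305--1318, 2011.

\bibitem[Rec74]{Rec74}
S.~Recillas.
\newblock Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves.
\newblock {\em Bol. Soc. Mat. Mexicana}, 19:9--13, 1974.

\bibitem[Tod80]{Tod80}
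A.~N. Todorov.
\newblock Surfaces of general type with $p_g=1$ and $(K,K)=1$. I.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 13:1--21, 1980.

\bibitem[vG05]{vG05}
B.~van Geemen.
\newblock Some remarks on Brauer groups of K3 surfaces.
\newblock {\em Adv. Math.}, 197:222--247, 2005.

\end{thebibliography}

\end{document}
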